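# Plünnecke inequalities for rectangular and tableau densities in $\mathbb N^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulinski proved a Plünnecke inequality for lower tableau density in $\mathbb N^2$. He asked whether the same inequality holds for lower rectangular density, and whether his results extend to higher dimensions. We prove the rectangular inequality in $\mathbb N^2$ up to a factor $\Gamma(1+j/k)>0.885$, where the previous factor was $(1+j)^{-2}$. We prove the tableau inequality in every dimension. We also show that the rectangular inequality is false in every dimension $d\ge14$, and that Bulinski's inequality mixing the two densities is false for large $d$. Whether the planar factor can always be taken to be $1$ remains open.

## 1. Introduction

### 1.1. Background

Let $\mathbb N=\{0,1,\dots\}$, and let $kB$ denote the $k$-fold sumset of $B$. Throughout, $0<j<k$ are integers and $\theta=j/k$.

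Plünnecke [9] proved that Schnirelmann density satisfies $\sigma(A+B)\ge\sigma(A)^{1-1/k}\sigma(kB)^{1/k}$ when $0\in B$. Ruzsa [10] and Jin [5] obtained the corresponding bound for lower asymptotic density in $\mathbb N$. Banach densities in countable abelian groups were treated by Björklund and Fish [1] and by Bulinski and Fish [3]. Our starting point is Bulinski's work [2] on lower asymptotic densities in $\mathbb N^2$.

### 1.2. Lower densities in $\mathbb N^d$

Write $[n]=\{0,\dots,n-1\}$ and order $\mathbb N^d$ coordinatewise. A *box* is a set $[n_1]\times\dots\times[n_d]$. A *tableau* is a finite non-empty down-set; these are essentially the fundamental sets of Kvarda [6]. An *$(L,N)$-tableau* is a union of at most $L$ boxes whose sides are all at least $N$. For $S\subset\mathbb N^d$ put
$$\underline d_L(S)=\lim_{N\to\infty}\ \inf\left\{\frac{|S\cap T|}{|T|}: T\text{ is an }(L,N)\text{-tableau}\right\},$$
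and let $\underline d_{\rm Rect}=\underline d_1$ and $\underline d_{\rm Tab}=\inf_L\underline d_L$. For $d=2$, $\underline d_L$ is the density $\underline d_{\mathbf{Tab}(L)}$ of [2].

**Theorem 1.1** (Bulinski [2, Theorem 1.12]). *If $A,B\subset\mathbb N^2$ and $0\in B$, then for every $L$,*
$$\underline d_L(A+jB)\ge\underline d_{\rm Tab}(A)^{1-\theta}\,\underline d_L(kB)^\theta. \tag{1.1}$$

The question motivating [2] is whether
$$\underline d_{\rm Rect}(A+jB)\ge\underline d_{\rm Rect}(A)^{1-\theta}\,\underline d_{\rm Rect}(kB)^\theta. \tag{1.2}$$
Theorem 1.1 gives this when $\underline d_{\rm Tab}(A)=\underline d_{\rm Rect}(A)$. However, the ratio of these two densities can be arbitrarily small (Example 5.2). For general $A$, [2, Remark 1.8] gives (1.2) with an extra factor $(1+j)^{-2}$.

For $d\ge3$, [2, §1.7] observes that (1.1) extends when $B$ is a basis of order $k$, and leaves the general case open. We know of no later work on these questions.

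### 1.3. Statements of main results

**Theorem 1.2.** *Let $A,B\subset\mathbb N^2$ with $0\in B$. For all positive integers $L$ and $q$,*
$$\underline d_L(A+jB)\ge\max\left\{\Gamma(1+\theta),\frac q{q+1}\right\}\underline d_{qL}(A)^{1-\theta}\,\underline d_L(kB)^\theta .$$
*In particular,*
$$\underline d_{\rm Rect}(A+jB)\ge\Gamma(1+\theta)\,\underline d_{\rm Rect}(A)^{1-\theta}\,\underline d_{\rm Rect}(kB)^\theta .$$

Letting $q\to\infty$ recovers Theorem 1.1. The factor $\Gamma(1+\theta)$ always exceeds $0.885$, and it tends to $1$ as $\theta$ tends to $0$ or $1$. We can remove it when $A$ is dense and $B$ is a basis.

**Proposition 1.3.** *Let $A,B\subset\mathbb N^2$ with $kB=\mathbb N^2$, and put $\epsilon=1-\underline d_{\rm Rect}(A)$. Then*
$$1-\underline d_{\rm Rect}(A+jB)\le\epsilon\,(e\epsilon)^{j/(k-j)}.$$
*Consequently (1.2) holds if $\epsilon\le e^{-2}$.*

In higher dimensions we have the following, with no basis assumption.

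**Theorem 1.4.** *Let $d\ge1$ and $A,B\subset\mathbb N^d$ with $0\in B$. Then*
$$\underline d_{\rm Tab}(A+jB)\ge\underline d_{\rm Tab}(A)^{1-\theta}\,\underline d_{\rm Tab}(kB)^\theta \tag{1.3}$$
*and*
$$\underline d_{\rm Rect}(A+jB)\ge\frac{\Gamma(1+(d-1)\theta)}{((d-1)!)^\theta}\,\underline d_{\rm Rect}(A)^{1-\theta}\,\underline d_{\rm Tab}(kB)^\theta. \tag{1.4}$$

Neither (1.1) nor (1.2) holds in all dimensions.

**Theorem 1.5.**

1. *For every $d\ge14$ there are $A,B\subset\mathbb N^d$ with $2B=\mathbb N^d$ and $\underline d_{\rm Rect}(A+B)<\underline d_{\rm Rect}(A)^{1/2}$.*
2. *Given $j<k$, there is $c>0$ such that for all large $d$ there are $A,B\subset\mathbb N^d$ with $kB=\mathbb N^d$, $\underline d_{\rm Rect}(A)>0$ and*
$$\underline d_{\rm Rect}(A+jB)\le e^{-cd}\,\underline d_{\rm Rect}(A)^{1-\theta}.$$
3. *For all large $d$ there are $A,B\subset\mathbb N^d$ with $0\in B$ and*
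$$\underline d_{\rm Rect}(A+B)<\underline d_{\rm Tab}(A)^{1/2}\,\underline d_{\rm Rect}(2B)^{1/2}.$$

The constant in (1.4) is $\theta^{\theta d+o(d)}$ by Stirling's formula. So for bases, the best constant in (1.2) is $e^{-\Theta(d)}$ for fixed $j$ and $k$. Part 3 together with (1.3) answers the question of [2, §1.7]: the pure tableau inequality extends to all dimensions, and the mixed inequality (1.1) does not.

### 1.4. Organization of the paper

Section 2 reduces our lower bounds to two geometric estimates. The proof in [2] uses one large, slowly expanding subset of a trimmed copy of $A$. We instead partition all of $A$ according to expansion rate, which allows the density of $A$ to vary from one down-set to another. Section 3 proves the geometric estimates, and Section 4 deduces the positive results. Section 5 contains the counterexamples, and Section 6 lists what remains open.

## 2. Plünnecke inequalities for truncated sumsets

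The only external result we use is Plünnecke's theorem for Ruzsa's restricted addition graphs.

**Theorem 2.1** (see [10], or [2, Theorem 2.1]). *Let $A,B,C$ be finite subsets of an abelian group, with $A$ and $B$ non-empty, and put*
$$D_n=\min_{\emptyset\ne Y\subset A}\frac{|(Y+nB)\setminus(C+(n-1)B)|}{|Y|}.$$
*Then $D_n^{1/n}$ is non-increasing in $n$.*

In this section we fix a tableau $T\subset\mathbb N^d$, a set $A\subset T$, and a set $B\subset\mathbb N^d$ containing $0$. For $X\subset T$ write
$$N_n(X)=|(X+nB)\cap T|,\qquad {\uparrow}X=(X+\mathbb N^d)\cap T.$$

The next lemma is a variant of Petridis's partition of a commutative graph [8, Lemma 2.4].

**Lemma 2.2.** *There are a partition $A=A_1\sqcup\dots\sqcup A_r$ and numbers $1\le\lambda_1\le\dots\le\lambda_r$ such that the sets $X_i=A_1\cup\dots\cup A_i$ satisfy*
$$N_k(X_i)=\sum_{l\le i}\lambda_l|A_l|,\qquad N_j(X_i)\ge\sum_{l\le i}\lambda_l^\theta|A_l|.$$

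**Proof:** We may assume $B\subset T$. Put $X_0=\emptyset$. While $X_{i-1}\neq A$, choose a non-empty $A_i\subset A\setminus X_{i-1}$ minimizing
$$\frac{N_k(X_{i-1}\cup A_i)-N_k(X_{i-1})}{|A_i|},$$
and let $\lambda_i$ be the minimum. This gives the formula for $N_k(X_i)$. We have $\lambda_1\ge1$ because $0\in B$. We have $\lambda_{i+1}\ge\lambda_i$ because $A_i\cup A_{i+1}$ was a candidate at step $i$.

Let $C=(X_{i-1}+B)\cup((A+kB)\setminus T)$. The complement of $T$ in $\mathbb N^d$ is closed under adding elements of $B$, and $0\in B$. So for $Y\subset A$ and $1\le n\le k$,
$$(Y+nB)\setminus(C+(n-1)B)=((Y+nB)\cap T)\setminus(X_{i-1}+nB).$$
Apply Theorem 2.1 to $A\setminus X_{i-1}$, $B$ and $C$. Here $D_k=\lambda_i$, so $D_j\ge\lambda_i^\theta$. Hence $N_j(X_i)-N_j(X_{i-1})\ge\lambda_i^\theta|A_i|$, and we sum over $i$. ∎

**Lemma 2.3.** *Let $\psi:[0,\infty)\to[0,\infty)$ be non-increasing and absolutely continuous. Suppose that $N_k(X)\ge\psi(|A\setminus X|)$ for every $X\subset A$. Then*
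$$N_j(A)\ge\int_0^\infty(-\psi'(u))^\theta\,du.$$

**Proof:** Put $n=|A|$ and $g=-\psi'$. Taking $X=\emptyset$ shows that $\psi$ vanishes on $[n,\infty)$.

In the notation of Lemma 2.2, let $u_i=|A\setminus X_i|$, and define $\lambda(u)=\lambda_i$ for $u_i\le u<u_{i-1}$. Then for each $i$,
$$\int_{u_i}^n g=\psi(u_i)\le N_k(X_i)=\int_{u_i}^n\lambda .$$
The step function $\lambda^{\theta-1}$ is positive and non-decreasing in $u$. It is therefore a non-negative combination of the indicator functions of the intervals $[u_i,n)$, and so $\int_0^n\lambda^{\theta-1}(g-\lambda)\le0$.

By concavity, $g^\theta\le\lambda^\theta+\theta\lambda^{\theta-1}(g-\lambda)$. Integrating gives
$$\int_0^ng^\theta\le\int_0^n\lambda^\theta=\sum_i\lambda_i^\theta|A_i|\le N_j(A).\qquad∎$$

Call $s:[0,1]\to[0,1]$ a *profile* if it is non-decreasing and absolutely continuous with $s(1)=1$. Write $I(s)=\int_0^1s'(t)^\theta\,dt$.

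**Proposition 2.4.** *Let $s$ be a profile, let $\alpha,\beta>0$ and let $\eta\ge0$. Suppose that:*

- *(a) for every down-set $D\subset T$ there is $t\in[0,1]$ with $|D|\le s(t)|T|$ and $|A\cap D|\ge(\alpha t-\eta)|T|$;*
- *(b) $N_k(X)\ge\beta|{\uparrow}X|-\eta|T|$ for every $X\subset T$.*

*Then $N_j(A)\ge\alpha^{1-\theta}\beta^\theta I_\eta|T|$, where $I_\eta$ depends only on $s,\alpha,\beta,\theta,\eta$, and $I_\eta\to I_0=I(s)$ as $\eta\to0$.*

**Proof:** Extend $s$ by $s(t)=1$ for $t>1$. Let $X\subset A$ and $u=|A\setminus X|$. The down-set $D=T\setminus{\uparrow}X$ contains at most $u$ points of $A$. So the number $t$ in (a) is at most $t(u):=(u/|T|+\eta)/\alpha$. By (b),
$$N_k(X)\ge\psi(u):=|T|\max\{0,\ \beta(1-s(t(u)))-\eta\}.$$
Where $\psi>0$ we have $-\psi'(u)=(\beta/\alpha)s'(t(u))$ almost everywhere. Also $du=\alpha|T|\,dt$. Lemma 2.3 now gives the claim, with $I_\eta$ the integral of $(s')^\theta$ over
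$$\{t\ge\eta/\alpha:\ s(t)<1-\eta/\beta\}.$$
Finally, $s'=0$ almost everywhere on $\{s=1\}$, so $I_\eta\to I_0=I(s)$ by monotone convergence. ∎

## 3. Tableaux

We first dispose of thin boxes and of down-sets with many corners.

**Lemma 3.1.** *Let $S\subset\mathbb N^d$, $M\ge1$ and $\eta>0$. The following holds for large $N$. If $T$ is an $(L,N)$-tableau and $D\subset T$ is a union of at most $M$ boxes, then*
$$|S\cap D|\ge\underline d_M(S)|D|-\eta|T|.$$

**Proof:** Choose $N_0$ so that $S$ has density at least $\underline d_M(S)-\eta/2$ in every $(M,N_0)$-tableau. Each box of $D$ lies in one of the boxes of $T$. So a box of $D$ with a side less than $N_0$ has at most $(N_0/N)|T|$ points. If $N\ge2MN_0/\eta$, discarding all such boxes loses at most $\eta|T|/2$ points. What remains is empty or an $(M,N_0)$-tableau. ∎

**Lemma 3.2.** *Let $T$ be an $(L,N)$-tableau, let $1\le r\le N$ be an integer, and put $\delta=2^ddL/r$.*

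1. *Every down-set $D\subset T$ contains a union $D_0$ of at most $Lr^d$ boxes with $|D\setminus D_0|\le\delta|T|$.*
2. *Every $X\subset T$ has a subset $X'$ with $|X'|\le Lr^d$ and $|{\uparrow}X\setminus{\uparrow}X'|\le\delta|T|$.*

**Proof:** For each box $R$ of $T$, cut each side into $r$ nearly equal intervals. This divides $R$ into cells indexed by $v\in[r]^d$, each of size at most $(2/r)^d|T|$. Let $\mathbf 1=(1,\dots,1)$. The cells of $R$ fall into at most $dr^{d-1}$ diagonals $v,v+\mathbf1,v+2\cdot\mathbf1,\dots$. In each part it suffices to show that the exceptional points occupy at most one cell on each diagonal.

For part 1, let $D_0$ be the down-set generated by the cells contained in $D$. If cell $v+\mathbf1$ meets $D$, then cell $v$ lies in $D_0$. So only the last cell of a diagonal that meets $D$ can meet $D\setminus D_0$.

For part 2, form $X'$ by choosing one point of $X$ from every cell that meets $X$. If cell $v$ meets ${\uparrow}X$, then $X'$ has a point in some cell $v'\le v$ of the same box. All later cells on the diagonal of $v$ then lie in ${\uparrow}X'$. ∎

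The next lemma supplies hypothesis (b). Splitting a set into translated down-sets is the device used for Schnirelmann's inequality for lattice points; see [7]. The planar splitting into strips is used in [2].

**Lemma 3.3.** *Let $S\subset\mathbb N^d$, $L\ge1$ and $\eta>0$. Put $\beta=\underline d_L(S)$ if $d=2$, and $\beta=\underline d_{\rm Tab}(S)$ otherwise. For large $N$, every $(L,N)$-tableau $T$ and every $X\subset T$ satisfy*
$$|(X+S)\cap T|\ge\beta|{\uparrow}X|-\eta|T|.$$

**Proof:** Fix $r$ so that $\delta\le\eta/2$ in Lemma 3.2, and let $X'=\{x_1,\dots,x_n\}$ be as in part 2 of that lemma. Define
$$D_i=\{g\in\mathbb N^d:\ x_i+g\in T,\ \ x_i+g\not\ge x_l\text{ for all }l<i\}\subset T.$$
The sets $x_i+D_i$ partition ${\uparrow}X'$. Therefore $|(X+S)\cap T|\ge\sum_i|S\cap D_i|$.

Each condition $x_i+g\not\ge x_l$ says that at least one of the $d$ coordinates of $g$ lies below a given bound. So $D_i$ is a union of at most $M=Ld^{Lr^d}$ boxes.

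If $d=2$ we can take $M=L$. To see this, keep only the minimal elements of $X'$ and list them by decreasing first coordinate. Their second coordinates then increase, so the conditions $x_i+g\not\ge x_l$ restrict only the first coordinate of $g$.

In both cases $\underline d_M(S)\ge\beta$. Apply Lemma 3.1 to each $D_i$, with error $\eta/(2Lr^d)$, and sum over $i$. ∎

For hypothesis (a) we use the profiles
$$s_d(t)=\operatorname{vol}\{x\in[0,1]^d:x_1\cdots x_d\le t\},\qquad \tilde s_q(t)=\min\left\{1,\ t+\tfrac1{q+1}\right\}.$$
Both are concave, and $s_d'(t)=(\log(1/t))^{d-1}/(d-1)!$. Hence
$$I(s_d)=\frac{\Gamma(1+(d-1)\theta)}{((d-1)!)^\theta},\qquad I(\tilde s_q)=\frac q{q+1}. \tag{3.1}$$

**Lemma 3.4.** *Let $D$ be a down-set contained in a box $R\subset\mathbb N^d$.*

1. *$D$ contains a box $G$, possibly empty, with $|D|\le s_d(|G|/|R|)\,|R|$.*
2. *If $d=2$, then $D$ contains a union $G$ of at most $q$ boxes with $|D|\le\tilde s_q(|G|/|R|)\,|R|$.*

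**Proof:** For part 1, take a largest box $G\subset D$. Every $z\in D$ satisfies $\prod_i(z_i+1)\le|G|$. So the real unit cubes based at the points of $D$ lie in the region $\prod_ix_i\le|G|$. Rescaling $R$ to the unit cube gives the bound.

For part 2, let $R=[W]\times[H]$, and let $h(x)$ be the height of column $\lfloor x\rfloor$ of $D$. Put $x_i=iW/(q+1)$ and
$$G=\bigcup_{i=1}^q\,[\lfloor x_i\rfloor+1]\times[h(x_i)].$$
Since $h$ is non-increasing,
$$|G|\ge\frac W{q+1}\sum_{i=1}^qh(x_i),\qquad |D|\le\frac W{q+1}\sum_{i=0}^qh(x_i).$$
Thus $|D|\le|G|+|R|/(q+1)$. ∎

## 4. Proofs of the lower bounds

In Theorems 1.2 and 1.4 we may assume that the densities on the right are positive. Fix $L$ and $\eta>0$, and let $T$ be an $(L,N)$-tableau with $N$ large. We apply Proposition 2.4 to $A\cap T$. Hypothesis (b) holds by Lemma 3.3 with $S=kB$.

It remains to check (a) with the appropriate $\alpha$ and $s$. The theorems then follow by letting $N\to\infty$ and then $\eta\to0$.

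**Proof of Theorem 1.2:** Let $\alpha=\underline d_{qL}(A)$, and let $s$ be either $s_2$ or $\tilde s_q$. Cut $T$ into at most $L$ vertical strips
$$U_m=([W_m]\setminus[W_{m-1}])\times[H_m],$$
where $0=W_0<W_1<\cdots$ and $H_1>H_2>\cdots$.

Let $D\subset T$ be a down-set. Apply Lemma 3.4 inside each strip. This gives a set $G_m\subset D\cap U_m$, which is a union of at most $q$ rectangles based at $(W_{m-1},0)$, such that
$$|D\cap U_m|\le s(|G_m|/|U_m|)\,|U_m|.$$
Put $t=\sum_m|G_m|/|T|$. By concavity of $s$, we have $|D|\le s(t)|T|$.

The down-set generated by the $G_m$ lies in $D$. It has at least $t|T|$ points and is a union of at most $qL$ boxes. Lemma 3.1 therefore gives $|A\cap D|\ge(\alpha t-\eta)|T|$. This proves (a), and (3.1) supplies the two constants. ∎

**Proof of Theorem 1.4:** For (1.3), take $\alpha=\underline d_{\rm Tab}(A)$ and $s(t)=t$. By Lemma 3.2(1) and Lemma 3.1, every down-set $D\subset T$ satisfies $|A\cap D|\ge\alpha|D|-\eta|T|$. So (a) holds with $t=|D|/|T|$. Since $I(s)=1$, we obtain the required lower bound for $\underline d_L(A+jB)$, for every $L$.

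For (1.4), take $L=1$, $\alpha=\underline d_{\rm Rect}(A)$ and $s=s_d$. Then (a) follows from Lemma 3.4(1) and Lemma 3.1. ∎

**Remark 4.1.** Let $\sigma_R(S)$ be the minimum density of $S$ in the non-empty boxes contained in a fixed box $R\subset\mathbb N^2$. For this density no approximation is needed, so the same proof works with $X'=X$ and $\eta=0$. It gives
$$\sigma_R(A+jB)\ge\Gamma(1+\theta)\,\sigma_R(A)^{1-\theta}\sigma_R(kB)^\theta,$$
which is the inequality of [2, Question 7.2] up to the same factor.

**Proof of Proposition 1.3:** We may assume $\epsilon>0$. Fix $\eta>0$, and let $R=[W]\times[H]$ with $W$ and $H$ large. We first show that every down-set $D\subset R$ satisfies
$$|D\setminus A|\le e\epsilon|D|+\eta|R|. \tag{4.1}$$

Let $h(x)$ be the height of column $\lfloor x\rfloor$ of $D$, and put $x_i=We^{\tau-i}$ for $i\ge0$. The average of $\sum_{i\ge1}x_ih(x_i)$ over $\tau\in[0,1)$ is $\int_0^Wh=|D|$. Fix a $\tau$ for which this sum is at most $|D|$.

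The boxes $[\lceil x_{i-1}\rceil]\times[h(x_i)]$, for $1\le i\le n$, have total size at most $e|D|+nH$. They cover all of $D$ except at most $e^{1-n}|R|+H$ points. Choose $n$ large in terms of $\eta$, and apply Lemma 3.1 to each of these boxes inside $[3W]\times[H]$. This proves (4.1).

We now use the standard device of adding $-B$ to the complement of the sumset. Let $E=R\setminus(A+jB)$. For $X\subset E$, the set $D=(X-kB)\cap\mathbb N^2$ is the down-set generated by $X$, and $(X-jB)\cap\mathbb N^2\subset D\setminus A$.

Reflect $R$ in its centre and apply Lemma 2.2. Together with (4.1), this gives a partition $E=E_1\sqcup\dots\sqcup E_r$ and numbers $1\le\lambda_1\le\dots\le\lambda_r$ such that
$$\sum_{l\le i}(\lambda_l^\theta-e\epsilon\lambda_l)|E_l|\le\eta|R|\quad\text{for all }i,\qquad \sum_l\lambda_l^\theta|E_l|\le|R\setminus A|\le(\epsilon+\eta)|R|.$$

Fix $\mu>0$ with $\kappa:=1-e\epsilon\mu^{1-\theta}>0$. By the first inequality, the parts with $\lambda_l\le\mu$ have total size at most $\eta|R|/\kappa$. By the second, the other parts have total size at most $\mu^{-\theta}(\epsilon+\eta)|R|$. Letting $\eta\to0$ gives
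$$1-\underline d_{\rm Rect}(A+jB)\le\epsilon\mu^{-\theta}.$$
Now let $\mu$ increase to $(e\epsilon)^{-1/(1-\theta)}$ to obtain the stated bound.

If $\epsilon\le e^{-2}$, that bound is at most
$$\epsilon e^{-\theta/(1-\theta)}\le(1-\theta)\epsilon\le1-(1-\epsilon)^{1-\theta},$$
which gives (1.2). ∎

## 5. Counterexamples

### 5.1. Fractal sets

We use a variant of the fractal sets of [2, §1.6]. Let $0\in P\subset[h]^d$, and write $P^{(u)}=\{up:p\in P\}+[u]^d$. Given positive integers $u_1<u_2<\cdots$ with $u_i/u_{i-1}\to\infty$, define
$$E_i=[hu_i]^d\setminus P^{(u_i)},\qquad F(P)=\mathbb N^d\setminus\bigcup_iE_i.$$
Then $0\in F(P)$, and $F(P)\cap[hu_i]^d\subset P^{(u_i)}$ for each $i$.

**Lemma 5.1.** *If $|P\cap Q|\ge\alpha|Q|$ for every box $Q\subset[h]^d$, then $\underline d_{\rm Rect}(F(P))\ge\alpha$.*

**Proof:** We may assume $P\ne[h]^d$. For boxes $Q\subset[hu]^d$, the quantity $|P^{(u)}\cap Q|-\alpha|Q|$ is affine in each side length between consecutive multiples of $u$. It is non-negative when all sides are multiples of $u$, and hence always. It follows that $|E_i\cap Q|\le(1-\alpha)|Q|$ for every box $Q$.

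Given a box $Q$ with large sides, let $i$ be the largest index such that $E_i$ meets $Q$. Then $i$ tends to infinity with the shortest side of $Q$. Since $E_i$ avoids $[u_i]^d$, some side of $Q$ exceeds $u_i$. The earlier sets $E_l$ all lie in $[hu_{i-1}]^d$, so together they occupy a proportion at most $hu_{i-1}/u_i=o(1)$ of $Q$. ∎

The hypothesis is a discrete form of non-negative local discrepancy; see [4]. It holds, with $\alpha=|P|/2^d$, for every binary linear code $P\subset\{0,1\}^d$. Indeed, each box $Q\subset\{0,1\}^d$ is a subspace of $\mathbb F_2^d$, so $|P\cap Q|\ge|P||Q|/2^d$.

**Example 5.2.** Let $D=\{(x,y)\in[h]^2:(x+1)(y+1)\le h\}$ and $P=\{0\}\cup([h]^2\setminus D)$. A box $[a]\times[b]\subset[h]^2$ with $ab>h$ has at least $a-h/b\ge ab/h-1$ non-zero points of $P$ in its top row. Counting the origin as well, we see that $P$ has density at least $1/h$ in every box contained in $[h]^2$. So $\underline d_{\rm Rect}(F(P))\ge1/h$.

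On the other hand, the tableaux $D^{(u_i)}$ show that $\underline d_{\rm Tab}(F(P))\le1/|D|\sim1/(h\log h)$.

### 5.2. Failure of the rectangular inequality

Replacing $A$ and $B$ by $A\times\mathbb N$ and $B\times\mathbb N$ preserves all the densities involved. So any example in dimension $d$ gives one in every higher dimension.

**Proof of Theorem 1.5, parts 1 and 2:** Let $d=kn$, and split the coordinates into $k$ groups of size $n$. For a set $J$ of groups, let $V_J\subset\mathbb N^d$ consist of the vectors supported on those groups. Put $B=\bigcup_{|J|=1}V_J$. Then $kB=\mathbb N^d$ and $jB=\bigcup_{|J|=j}V_J$.

Take a linear code $\mathcal C\subset\{0,1\}^n$, and put
$$P=\{(c,\dots,c):c\in\mathcal C\},\qquad A=F(P).$$
Lemma 5.1 gives $\underline d_{\rm Rect}(A)\ge\alpha:=|\mathcal C|/2^d$.

Let $Z=(P+jB)\cap\{0,1\}^d$, where the addition is in $\mathbb N^d$. Then $(A+jB)\cap[2u_i]^d\subset Z^{(u_i)}$, so
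$$\underline d_{\rm Rect}(A+jB)\le|Z|/2^d.$$
Write $|c|$ for the weight of $c$. For each $J$ of size $j$,
$$|(P+V_J)\cap\{0,1\}^d|\le\sum_{c\in\mathcal C}2^{j(n-|c|)}. \tag{5.1}$$

For part 1, take $j=1$, $k=2$ and $n=7$. Let $\mathcal C$ be the simplex code, which consists of $0$ and seven words of weight $4$. The sum in (5.1) is $2^7+7\cdot2^3=184$. Both sets $P+V_J$ contain the $8$ points of $P$, so $|Z|\le2\cdot184-8=360$. Thus, in dimension $14$,
$$\underline d_{\rm Rect}(A)\ge2^{-11},\qquad \underline d_{\rm Rect}(A+B)\le45\cdot2^{-11}.$$
Since $45^2=2025<2^{11}$, part 1 follows.

For part 2, fix $m$ so large that $\rho:=2^{\theta-1}(1+2^{-jm})<1$. Let $\mathcal C$ be the direct sum of $r$ repetition codes of length $m$, so that $d=kmr$. By (5.1),
$$\frac{\underline d_{\rm Rect}(A+jB)}{\alpha^{1-\theta}}\le\binom kj|\mathcal C|^{\theta-1}\sum_{c\in\mathcal C}2^{-j|c|}=\binom kj\rho^{\,r}.$$
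This is exponentially small in $d$. ∎

### 5.3. Failure of the mixed inequality

The construction uses an up-set that fills almost all of the cube $\{0,1\}^m$ but contains almost none of a given linear code.

**Proof of Theorem 1.5, part 3:**

*Step 1: the patterns.* Let $m=4n$, and split each vector of $\{0,1\}^m$ into $n$ blocks of length $4$. Let $\Lambda$ be the linear code in which every block has even weight, and put $b=|\Lambda|/2^m$.

Call a block *high* if it is at least $1100$ or at least $0011$ in the coordinatewise order. Of the $16$ possible blocks, $7$ are high. Of the $8$ even blocks, $3$ are high. Let $U$ be the set of vectors with at least $2n/5$ high blocks.

Put $\epsilon=1/20$. Since $3/8<2/5<7/16$, the law of large numbers allows us to fix $n$ so that:

- $|U\cap\Lambda|\le\epsilon|\Lambda|$;
- there are a set $Y\subset\{0,1\}^m$ with $|Y|\le\epsilon2^m$ and an injection $\iota:\{0,1\}^{2m}\setminus(U\times U)\to Y\times Y$.

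For $p\in U$, define $\pi(p)\le p$ by lowering each high block to $1100$ or $0011$ and every other block to $0000$. Then $0\ne\pi(p)\in U\cap\Lambda$. Since $U$ is an up-set and $\Lambda$ is linear,
$$(\pi(p)+\Lambda)\cap\{0,1\}^m\subset U\cap\Lambda, \tag{5.2}$$
where the addition is in $\mathbb N^m$.

*Step 2: the set $B$.* Let $q=2m$, and choose positive multiples $u_i$ of $q$ with $u_i\ge u_{i-1}^3$. Put $B_0=F(\Lambda)\subset\mathbb N^m$ and
$$B=(B_0\times\{0\})\cup(\{0\}\times B_0)\subset\mathbb N^{2m}.$$
Then $2B\supset B_0\times B_0$, so Lemma 5.1 gives $\underline d_{\rm Rect}(2B)\ge b^2$.

*Step 3: the set $A$.* We obtain $A$ by moving the points of $\Omega=\{qw:w\in\mathbb N^{2m}\}$ essentially downwards. Let $R_i=[2u_i]^{2m}$ and $R_0=\emptyset$.

Write each $z\in\Omega\cap(R_i\setminus R_{i-1})$ as $z=up+qw$, where $u=u_i$, $p=(p',p'')\in\{0,1\}^{2m}$ and $w\in[u/q]^{2m}$. In such formulas, $qw$ and $2w$ are scalar multiples. Define
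$$\phi_0(z)=\begin{cases}u\,(\pi(p'),\pi(p''))+2w+p&\text{if }p\in U\times U,\\ 2w+\iota(p)&\text{otherwise.}\end{cases}$$
For fixed $i$ this is an injection into $R_i$. Indeed, the quotient on division by $u$ identifies the case, and the remainder determines $w$ and $p$. Also $\phi_0(z)\le z+\mathbf1$.

Put $\phi(z)=z$ if $\phi_0(z)\in R_{i-1}$, and $\phi(z)=\phi_0(z)$ otherwise. Then $\phi$ preserves each shell $R_i\setminus R_{i-1}$ and is at most two-to-one. Let $A=\phi(\Omega)$.

Let $T$ be an $(L,N)$-tableau. The down-set $T'=\{z\in\mathbb N^{2m}:z+\mathbf1\in T\}$ has at least $(1-2mL/N)|T|$ points. Rounding coordinates down to multiples of $q$ shows that $|\Omega\cap T'|\ge q^{-2m}|T'|$. Since $\phi(\Omega\cap T')\subset T$, we obtain
$$\underline d_{\rm Tab}(A)\ge\tfrac12q^{-2m}.$$

*Step 4: the sumset.* Fix $i$, and write $u=u_i$ and $K=[2u]^m$. Define
$$G=\{u\pi(p)+2w+p:\ p\in U,\ w\in[u/q]^m\},\qquad G'=\{2w+y:\ y\in Y,\ w\in[u/q]^m\}.$$
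Then $|G|\le q^{-m}|K|$ and $|G'|\le\epsilon q^{-m}|K|$.

All but at most $2|R_{i-1}|$ points of $A\cap R_i$ lie in $(G\times G)\cup(G'\times G')$. The exceptional points contribute at most
$$2|R_{i-1}|\,|B\cap R_i|\le4|R_{i-1}||K|=o(|R_i|)$$
points to $(A+B)\cap R_i$.

We have $B_0\cap K\subset\Lambda^{(u)}$. By (5.2), the set $(G+B_0)\cap K$ is covered by $|U\cap\Lambda|$ cubes of side $u+2u/q$. Similarly, $(G'+B_0)\cap K$ is covered by $|\Lambda|$ such cubes. Since $(1+2/q)^m<3$,
$$|(G+B_0)\cap K|\le3\epsilon b|K|,\qquad |(G'+B_0)\cap K|\le3b|K|.$$

Now $(G\times G)+B=((G+B_0)\times G)\cup(G\times(G+B_0))$, and likewise for $G'$. Each of the four resulting products has at most $3\epsilon bq^{-m}|R_i|$ points in $R_i$. Therefore
$$\underline d_{\rm Rect}(A+B)\le12\epsilon\,bq^{-m}=\tfrac35\,bq^{-m}<\tfrac1{\sqrt2}\,bq^{-m}\le\underline d_{\rm Tab}(A)^{1/2}\,\underline d_{\rm Rect}(2B)^{1/2}.\qquad∎$$

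## 6. Further questions

We have not settled Bulinski's original question in the plane.

**Question 6.1.** Does (1.2) hold for all $A,B\subset\mathbb N^2$ with $0\in B$?

By Theorem 1.2, a counterexample could violate (1.2) by less than $12\%$. By Theorem 1.5, a proof would have to use the fact that the dimension is small.

**Question 6.2.** What is the least dimension in which (1.2) fails? It lies between $2$ and $14$. What is the least dimension in which (1.1) fails?

## References

Numbered statements in [2] and [8] refer to the arXiv versions.

[1] M. Björklund and A. Fish, *Plünnecke inequalities for countable abelian groups*, J. Reine Angew. Math. 730 (2017).

[2] K. Bulinski, *Multidimensional lower density versions of Plünnecke's inequality*, Electron. J. Combin. 24(3) (2017), P3.34; arXiv:1604.01462.

[3] K. Bulinski and A. Fish, *Plünnecke inequalities for measure graphs with applications*, arXiv:1407.4174.

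[4] M. Gnewuch, P. Kritzer, A. B. Owen and Z. Pan, *Computable error bounds for quasi-Monte Carlo using points with non-negative local discrepancy*, arXiv:2309.04209.

[5] R. Jin, *Plünnecke's theorem for asymptotic densities*, Trans. Amer. Math. Soc. 363 (2011), 5059–5070.

[6] B. Kvarda, *An inequality for the number of elements in a sum of two sets of lattice points*, Pacific J. Math. 15 (1965), 545–550.

[7] M. B. Nathanson, *Addition theorems in partially ordered groups*, arXiv:2409.16233.

[8] G. Petridis, *Upper bounds on the cardinality of higher sumsets*, arXiv:1101.5001.

[9] H. Plünnecke, *Eine zahlentheoretische Anwendung der Graphentheorie*, J. Reine Angew. Math. 243 (1970), 171–183.

[10] I. Z. Ruzsa, *Sumsets and structure*, in Combinatorial Number Theory and Additive Group Theory, Birkhäuser, Basel, 2009, 87–210.
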